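\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{thmmain}{Theorem}

\theoremstyle{definition}
\newtheorem*{strategy}{Strategy}

\newcommand{\N}{\mathbf{N}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\PSPACE}{\textup{PSPACE}}
\newcommand{\src}{\mathsf{s}}
\newcommand{\snk}{\mathsf{t}}
\DeclareMathOperator{\sq}{sq}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title{The majority game is PSPACE-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A room holds $n$ people. Most are truthful knights and the rest are spies
who always lie. Finding a knight by asking people about one another is the
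majority game, which Saks and Werman solved from its starting position.
Wildon asked for an algorithm to evaluate an arbitrary position that is
qualitatively faster than a search of the game tree. We prove that this
problem is PSPACE-complete, even when the size of the input is taken to
be~$n$. It is already PSPACE-complete to decide whether a knight can be found
with four components left in the question graph, whereas for three
components a parity test gives the answer in polynomial time. The problems
of finding a spy, one identity, or a nominated identity are also
PSPACE-complete. Finally we prove Wildon's conjecture on the values of
positions with weights $1$ and $2$.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

A room contains $n$ people. Some are \emph{knights}, who tell the truth,
and the rest are \emph{spies}, who in this paper always lie. It is given
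that knights outnumber spies by at least $e$, where $e \ge 1$ has the same
parity as $n$. An \emph{Interrogator} repeatedly asks one person whether
another is a spy, and an adversary, the \emph{Spy Master}, decides the
answers. A person \emph{supports} those of his own type and \emph{accuses}
the others, so each question compares two types. Finding a knight is
therefore the \emph{majority game}, in which a ball of the majority colour
must be found by pairwise comparisons. In this paper we determine the
complexity of playing this game from an arbitrary position.

The questions asked so far are the edges of the \emph{question graph}. The
answers split each component of this graph into two parts of opposite
types, and the difference between the sizes of the parts is the
\emph{weight} of the component. The multiset $M$ of weights is the
\emph{position}. We write $|M|$ for its number of elements and $\|M\|$ for
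their sum, and we show multiplicities by exponents. A question between
components of weights $w$ and $w'$ replaces them with one of weight $w+w'$
or $|w-w'|$, as the Spy Master chooses. If $\|M\| = 2s+e$ then the
identities in a component are known if and only if its weight exceeds~$s$;
see \cite[\S 2]{BritnellWildon} or \cite[Lemma~4.1]{Wildon}. A position
with such a component is \emph{final}. The \emph{value} $V_e(M)$ is the
number of components when a final position is reached, given optimal play.
Thus $|M| - V_e(M)$ further questions are necessary and sufficient to find
a knight.

Let $B(s)$ be the number of ones in the binary form of $s$. Saks and Werman
\cite{SaksWerman} proved that $V_1(\{1^n\}) = B(n)$. The generalization
$V_e(\{1^{2s+e}\}) = B(s)+e$ was stated by Aigner \cite{Aigner} and proved
by Britnell and Wildon \cite{BritnellWildon}. In \cite{SaksWerman} and
\cite{BritnellWildon} the value of every position is bounded by an easily
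computed statistic, which is exact at the start of the game but not in
general. In Problem~8.2 of \cite{Wildon}, Wildon asked for a method of
computing $V_e(M)$ that improves qualitatively on searching the game tree.
Our main result, proved in \S\ref{sec:main}, shows that there is no
polynomial-time method unless $\textup{P} = \PSPACE$.

\begin{thmmain}\label{thm:main}
Fix $e \in \N$. It is \PSPACE-complete to decide whether a given position
$M$ has $V_e(M) \ge 4$. This remains true when the weights are written in
unary.
\end{thmmain}

The last sentence is what makes the theorem apply to the game as it is
played, since a component of weight $w$ contains at least $w$ people. The
hard positions arise in rooms whose size is polynomial in the length of the
formula being encoded, so the difficulty does not come from subset sum
problems with large numbers.

The same positions are hard for the other searching problems in
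Theorems~1 and~3 of \cite{Wildon}. We prove this in \S\ref{sec:other}.

\begin{thmmain}\label{thm:other}
Let $e=1$. Given a question graph, its answers, and an integer $d$, it is
\PSPACE-complete to decide whether $d$ further questions suffice for any
one of the following tasks:
\begin{itemize}
\item[(i)] finding a knight;
\item[(ii)] finding the identity of at least one person;
\item[(iii)] finding the identity of a nominated person;
\item[(iv)] finding a spy, or showing that there is none.
\end{itemize}
In \emph{(iv)} this holds even if a spy is known to be present.
\end{thmmain}

When $e=1$ the number $4$ in Theorem~\ref{thm:main} cannot be lowered,
unless $\textup{P} = \PSPACE$. Every position with two components is then
final, and the next case is decided by the following test.

\begin{thmmain}\label{thm:three}
Let $\|M\|$ be odd, let $|M| \ge 3$, and fix one component. Then
$V_1(M) \ge 3$ if and only if the number of sets of other components having
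total weight more than $\|M\|/2$ is even. This can be decided in time
polynomial in $|M| + \|M\|$.
\end{thmmain}

Theorem~\ref{thm:three} is the analogue for odd totals of a result of
Gerbner, Katona, P\'alv\"olgyi and Patk\'os \cite[\S 3]{GKPP}, and we prove
it by their argument. We include it because it is needed for
Theorem~\ref{thm:main} and shows that theorem to be sharp.

Particular families of positions can of course still be solved. Our last
theorem, proved in \S\ref{sec:conj}, is Conjecture~8.3 of \cite{Wildon}. It
removes the hypothesis from the conditional Corollary~8.4 of that paper.

\begin{thmmain}\label{thm:conj}
If $0 \le a < k$ then $V_1(\{2^a, 1^{2k-2a-1}\}) = B(k-1)+1$.
\end{thmmain}

Evaluating a position is also known as the \emph{weighted majority
problem}. It is studied in \cite{GKPP} and by Dam\'asdi \emph{et al.}\
\cite{Damasdi}, who give lower bounds and solve special families. We know
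of no earlier hardness result for it. Our lower bounds on numbers of
questions use the counting method of Rivest and Vuillemin
\cite{RivestVuillemin}, which was applied to the majority game in
\cite{HKM}, in the forms given by Chistopolskaya and Podolskii \cite{CP}.
The closest hardness result is due to Loff and Milovanov
\cite{LoffMilovanov}, who proved that it is \PSPACE-hard to find the
decision tree depth of a function given by a circuit. Like them, we
simulate quantifiers by penalizing questions that are asked out of turn.
Here, however, the function must be a single threshold function with small
weights, and any two of its inputs may be compared.

With small weights there are exponentially many coincidences between subset
sums. We control them only modulo $2$, using the fact that each residue
class modulo an odd prime $p$ contains an even number of subset sums
exactly when some weight is divisible by $p$. We first encode a quantified
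formula in a game in which the Interrogator must at all times keep a
multiple of each of several primes. We then add heavy components that force
him to win this game before he asks about any of them.

\subsection*{Outline}
In \S\ref{sec:parity} we give a basic obstruction and a basic strategy, and
deduce Theorem~\ref{thm:three}. The auxiliary game is analysed in
\S\ref{sec:divisor}. Theorems~\ref{thm:main}, \ref{thm:other}
and~\ref{thm:conj} are proved in \S\ref{sec:main}, \S\ref{sec:other}
and~\S\ref{sec:conj}. Some consequences and open problems are collected in
\S\ref{sec:further}. References to numbered statements in \cite{Wildon}
follow the first arXiv version.

\section{Parity Knight Hunt}\label{sec:parity}

Let $e=1$. We regard the components of a given position $M$ as weighted
\emph{balls}. The type of a ball is the type of its larger part, or of a
chosen part if its weight is zero. Single out one ball $o$. We say that a
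ball $a$ is \emph{on}, and put $x_a = 1 \in \F_2$, if it has the same type
as $o$. Otherwise $a$ is \emph{off} and $x_a = 0$.

Since $\|M\|$ is odd, each vector $x$ with $x_o=1$ comes from exactly one
assignment of identities in which knights have the majority. Put $f(x)=1$
if $o$ is a knight in this assignment, and $f(x)=0$ otherwise. So $f(x)=1$
if and only if the balls that are on carry more than half of the total
weight.

A question between balls $a$ and $b$ reveals $x_a+x_b$. When $c$ components
remain, the vectors consistent with the answers therefore form an affine
space $Q$ of dimension $c-1$ over $\F_2$. If the position is final then
some ball $a$ is known to be a knight, and $f = x_a$ on $Q$. The identity
of $o$ is known if and only if $f$ is constant on $Q$, and the position is
then final.

Sums over $Q$ and its subspaces are taken in $\F_2$. We often use the fact
that a polynomial of degree less than $d$ sums to zero over an affine space
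of dimension $d$.

\begin{lemma}\label{lemma:obstruction}
Let $Q$ be the space of consistent vectors at some point in the game.
\begin{itemize}
\item[(i)] If the Interrogator can be sure of finding a knight with at
least three components left, then $\sum_Q f = 0$.
\item[(ii)] If he can be sure of finding a knight with at least four
components left, or of identifying $o$ with at least three components left,
then $\sum_Q f\ell = 0$ for every affine function $\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
His strategy partitions $Q$ into affine spaces, one for each possible
sequence of answers. In (i) these have dimension at least $2$, and $f$ is
affine on each. In (ii) either they have dimension at least $3$ and $f\ell$
has degree at most $2$ on each, or they have dimension at least $2$ and
$f\ell$ is affine on each. In every case each space contributes zero.
\end{proof}

The following strategy, adapted from \cite[\S 3]{GKPP}, gives a converse
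to~(i). Remarks in square brackets justify the steps of a strategy.

\begin{strategy}[\bf Parity Knight Hunt]
The starting position has at least three components and $\sum_Q f = 0$.
Stop if the position is final or has exactly three components. Otherwise
take balls $a$, $b$, $c$ in different components and consider
\[ \sum_Q f\cdot(x_a+x_b), \qquad \sum_Q f\cdot(x_b+x_c), \qquad
\sum_Q f\cdot(x_a+x_c). \]
[These add up to zero, so at least one is zero.] Ask a question whose sum
is zero, and repeat. [After either answer we again have $\sum_Q f = 0$.]
\end{strategy}

\begin{lemma}\label{lemma:hunt}
A Parity Knight Hunt ends in a final position with at least three
components.
\end{lemma}

\begin{proof}
Suppose that it ends in a position with three components that is not final.
Any two of these outweigh the third. So the larger part of the component
containing $o$ is in the minority for exactly one of the four vectors in
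$Q$. Hence $\sum_Q f = 1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Take the fixed component as $o$. The sets in the theorem are the sets of
balls that are off in those vectors $x$ with $f(x)=0$. Since $|Q|$ is even,
their number has the parity of $\sum_Q f$. Now apply
Lemma~\ref{lemma:obstruction}(i) and Lemma~\ref{lemma:hunt}. The sets may
be counted by expanding $\prod_{a \ne o}(1+Z^{w(a)})$, where $w(a)$ is the
weight of $a$.
\end{proof}

\section{The Divisor Game}\label{sec:divisor}

An instance of the \emph{Divisor Game} consists of a multiset $D$ of
positive integers, a set $P$ of odd primes called \emph{guards}, and two
further odd primes $g_0$ and $g_1$ called \emph{goals}. Play starts from
$D$. In each move the Interrogator either discards a number, or chooses two
numbers $a$ and $b$, which the Spy Master replaces with $a+b$ or $|a-b|$. A
position is \emph{safe} if each guard divides at least one of its numbers.

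Deciding the truth of a quantified Boolean formula whose matrix is a
conjunction of clauses, each with between one and three literals, is
\PSPACE-complete \cite{StockmeyerMeyer}. We may assume that each variable
occurs in at most three clauses, by the following standard device. Replace
the occurrences of a variable $X$ with new innermost existential variables
$X^{(1)}, \ldots, X^{(j)}$, and add the implications
$X \to X^{(1)} \to \cdots \to X^{(j)} \to X$ as clauses. After inserting
dummy variables, the formula has the form
\[ \Phi = \forall Y_1\, \exists X_1 \cdots \forall Y_m\, \exists X_m\; \phi, \]
where $Y_1$ does not occur in $\phi$.

\begin{proposition}\label{prop:divisor}
Given $\Phi$, one can compute in polynomial time an instance of the Divisor
Game in which all numbers and primes are bounded by a polynomial in $m$,
the starting position is safe, and the following hold.
\begin{itemize}
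\item[(i)] If $\Phi$ is true, the Interrogator can force a safe position
that has at least three numbers, one of them divisible by a goal.
\item[(ii)] If $\Phi$ is false, the Spy Master can ensure that every
position before the first unsafe one has at least three numbers, none of
them divisible by a goal.
\end{itemize}
\end{proposition}

\subsection{\sc Choice of the numbers}
A \emph{stage} is a pair $v=(i,y)$ with $1 \le i \le m$ and
$y \in \{0,1\}$. An \emph{outcome} of round $i$ is a pair $(v,x)$ with
$v = (i,y)$ and $x \in \{0,1\}$; it stands for the values $Y_i=y$ and
$X_i=x$. Given a clause, choose one outcome for each round having a
variable in the clause. If these outcomes make the clause false, we call
the set of them \emph{forbidden}. An assignment satisfies $\phi$ if and
only if its outcomes include no forbidden set. Each outcome lies in at most
$6 \cdot 4^2$ forbidden sets.

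The guards are distinct primes $\alpha_v$, $\beta_{v,0}$, $\beta_{v,1}$,
$\gamma_v$ for each stage $v$, and $\delta_F$ for each forbidden set $F$.
In this section `prime' always means a guard or a goal. Put
\[ R_v = \{\alpha_v, \beta_{v,0}, \beta_{v,1}\} \quad\text{and}\quad
R_{(m+1,y)} = \{g_y\}. \]
The multiset $D$ consists of a number $t_1$, and three numbers $c_v$,
$b_{v,0}$, $b_{v,1}$ for each stage $v$. We call $\alpha_v$, $\beta_{v,0}$,
$\beta_{v,1}$, respectively, the \emph{private primes} of these three
numbers. We prescribe the following residues:
\begin{itemize}
\item $t_1 \equiv 0$ modulo each prime in $R_{(1,0)}$;
\item $c_v \equiv 0$ modulo $\alpha_v$;
\item $b_{v,x} \equiv 0$ modulo $\beta_{v,x}$, modulo $\gamma_v$, and
modulo $\delta_F$ whenever $(v,x) \in F$;
\item if $v=(i,y)$ and $y' \in \{0,1\}$, then $c_v \equiv 1$ and
$b_{v,x} \equiv (-1)^{y'+1}$ modulo each prime in $R_{(i+1,y')}$.
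\end{itemize}
We also require that
\begin{itemize}
\item[$(\star)$] a signed sum of one, two or three different members of $D$
is non-zero modulo a prime $p$ whenever at least one of its terms has no
prescribed residue modulo $p$.
\end{itemize}

These conditions can be met by small numbers. Let $q = O(m)$ be the number
of primes required, let $C = q(2|D|+1)^2+1$, and use the first $q$ primes
greater than $C$. Choose the members of $D$ one at a time. Each has
prescribed residues modulo at most $104$ primes, with product $H$ say. By
the Chinese Remainder Theorem these residues are attained by $a_0 + jH$ for
some $a_0$ with $0 \le a_0 < H$ and all $j \in \{1,\ldots,C\}$.

For each other prime $p$, we avoid $0$ and all signed sums of one or two
other members whose residues modulo $p$ are prescribed or already chosen.
This excludes at most $(2|D|+1)^2$ values of $j$ for each $p$, so some
value remains. Each instance of $(\star)$ is secured when the last of its
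terms with no prescribed residue is chosen. All primes and numbers are
polynomially bounded, and are found in polynomial time.

By $(\star)$, a signed sum of at most three members of $D$ can be divisible
only by primes at which all its terms have prescribed residues. Reading off
these residues gives the following facts, where $v=(i,y)$.
\begin{itemize}
\item[(a)] A member of $D$ is divisible by exactly those primes at which
its prescribed residue is $0$.
\item[(b)] The primes dividing $c_v + b_{v,x}$ are those in $R_{(i+1,0)}$,
and the primes dividing $|c_v - b_{v,x}|$ are those in $R_{(i+1,1)}$.
\item[(c)] The only prime dividing $b_{v,0}+b_{v,1}$ is $\gamma_v$.
\item[(d)] Let $t$ be $t_1$ or one of the numbers in (b) from round $i-1$,
and suppose that $t$ is divisible by the primes in $R_v$. If
$a \in \{c_v,b_{v,0},b_{v,1}\}$ then the only prime dividing $t+a$ is the
private prime of $a$.
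\end{itemize}
For (c), note that a forbidden set has at most one outcome from each round.
For (d), note that the primes prescribed for all the terms of $t$ lie in
$R_{(i,0)} \cup R_{(i,1)}$.

\subsection{\sc Proof of Proposition~\ref{prop:divisor}}
The starting position is safe by (a). Put $v_1 = (1,0)$. A \emph{regular
move} in round $i$ chooses $c_{v_i}$ and $b_{v_i,x_i}$ for some
$x_i \in \{0,1\}$. Let $t_{i+1}$ be the number replacing them. Put
$y_{i+1}=0$ if it is their sum and $y_{i+1}=1$ if it is their difference,
and put $v_{i+1} = (i+1,y_{i+1})$. Thus in regular play the Interrogator
chooses the values of the $X_i$ and the Spy Master chooses those of the
$Y_i$, in the order of the quantifiers.

By (a) and (b), the primes dividing $t_i$ are exactly those in $R_{v_i}$.
So after any sequence of regular moves every guard $\alpha_v$,
$\beta_{v,x}$ and $\gamma_v$ still has a multiple. The guard $\delta_F$ has
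a multiple unless all the outcomes in $F$ have occurred.

If $\Phi$ is true, the Interrogator can make $m$ regular moves without
completing a forbidden set. The position is then safe, $t_{m+1}$ is
divisible by a goal, and the three numbers of the stage $(1,1)$ are
untouched. This proves~(i).

Suppose that $\Phi$ is false. The Spy Master answers regular moves
according to a strategy that falsifies $\phi$. If all moves are regular
then the position is unsafe after at most $m$ moves, and no multiple of a
goal appears before this. From the first irregular move onwards, he always
chooses the sum.

Say that a number is \emph{pinned} if it is the only multiple of some
guard. Any move involving a pinned number gives an unsafe position.
Suppose that the first irregular move is made in round $i$, and put
$v=v_i$. Just before this move:
\begin{itemize}
\item for $j<i$, the number $t_j$ is pinned by $\alpha_{v_j}$ and
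$b_{v_j,1-x_j}$ is pinned by $\gamma_{v_j}$;
\item the numbers of each stage other than $v_1,\ldots,v_i$ are pinned by
their private primes.
\end{itemize}
So if the position stays safe, the move involves only $t_i$, $c_v$,
$b_{v,0}$ and $b_{v,1}$. There are two cases.

\smallskip
\noindent\emph{Case 1: the move involves $t_i$.} Then $t_i$ is discarded or
added to one of the other three numbers. By (d), the three resulting
numbers are pinned by the three primes in $R_v$, and all other numbers
remain pinned. The next move gives an unsafe position.

\smallskip
\noindent\emph{Case 2: the move does not involve $t_i$.} Then one of $c_v$,
$b_{v,0}$, $b_{v,1}$ is discarded, or $b_{v,0}$ and $b_{v,1}$ are added.
By (c), $t_i$ is now pinned, and the numbers that were pinned remain so. If
$c_v$ was not discarded then $\gamma_v$ now has a single multiple, so $c_v$
cannot safely be combined with anything. Hence the only new number that can
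be formed while the position stays safe is $b_{v,0}+b_{v,1}$.

\smallskip
In both cases no multiple of a goal appears before the position is unsafe.
The three numbers of the stage $(1,1)$ are pinned until then. This
proves~(ii). \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The game tree has depth less than $|M|$, so a depth-first search finds
$V_e(M)$ in polynomial space. Let $\|M\| = 2s+1$ and let $eM$ be obtained
by multiplying every weight by $e$. Then $\|eM\| = 2es+e$, and $ew > es$ if
and only if $w>s$. Applying this to every position in the game tree gives
$V_e(eM) = V_1(M)$. It therefore suffices to prove hardness for $e=1$.

Let $(D,P,g_0,g_1)$ be the instance given by Proposition~\ref{prop:divisor}
for a formula~$\Phi$. Let $\Lambda$ be the largest of $\|D\|$, the guards
and the goals. Our position will have a \emph{small ball} of weight $d$ for
each $d \in D$, a ball for each arc of a certain network, and the ball $o$.
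We write $[\mathcal{S}]$ for $1$ if the statement $\mathcal{S}$ is true,
and $0$ otherwise.

\subsection{\sc The network}
Every arc $a$ has an integer \emph{label} $\lambda(a)$. A \emph{route} with
label $\lambda$ is a directed path of two arcs, labelled $\lambda$ and $0$,
whose middle vertex meets no other arc. For a guard or goal $p$ and a
residue $r$ modulo $p$, let
\[ L(p,r) = \{ \lambda \in \{1,\ldots,\Lambda\} :
\lambda \equiv r \text{ or } \lambda \equiv r+1 \bmod p \}. \]
A \emph{tester} of type $(p,r)$ from $u_0$ to $u_3$ has two new vertices
$u_1$, $u_2$, and the following routes, shown in Figure~\ref{fig:tester}:
\begin{itemize}
\item one route from $u_0$ to $u_1$ with label $0$, whose first arc is
called the \emph{switch};
\item two routes from $u_1$ to $u_2$ with label $0$, called the
\emph{twins};
\item for each $\lambda \in L(p,r)$, one route from $u_2$ to $u_3$ with
label $\lambda$.
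\end{itemize}

\begin{figure}[ht]
\[ \xymatrix@C=56pt{
u_0 \ar[r]^{\text{switch}} &
u_1 \ar@/^/[r]^{\text{twins}} \ar@/_/[r] &
u_2 \ar@/^1pc/[r]^{\lambda \in L(p,r)} \ar[r] \ar@/_1pc/[r] &
u_3 } \]
\caption{A tester. Each arrow is a route of two arcs.}\label{fig:tester}
\end{figure}

Let $N = 48\Lambda^2$, and note that $N$ is even. The network has a source
$\src$, a sink $\snk$, and three parts $G_*$, $G_0$, $G_1$ which meet only
in $\src$ and $\snk$.
\begin{itemize}
\item The part $G_*$ has one tester of type $(p,r)$ from $\src$ to $\snk$
for each guard $p$ and each residue $r$.
\item For $i \in \{0,1\}$, the part $G_i$ has two \emph{sides} $U_i^-$ and
$U_i^+$, each consisting of $N$ vertices called \emph{terminals}. For each
$u \in U_i^-$ and $v \in U_i^+$ there is a single arc $uv$ with label
$\Lambda$, called a \emph{link}. From $\src$ to each terminal in $U_i^-$,
and from each terminal in $U_i^+$ to $\snk$, there is a route with label
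$-\Lambda$, called the \emph{bypass}, and one tester of type $(g_i,r)$ for
each residue $r$.
\end{itemize}
Let $A$ be the set of arcs. Arcs other than links are \emph{ordinary}.

Split each side into pairs. A \emph{square} of $G_i$ is the union of a pair
in $U_i^-$ and a pair in $U_i^+$. A tester has at most $4\Lambda$ arcs, so
there are at most $10N\Lambda^2$ ordinary arcs in $G_i$ and at most
$4\Lambda^3$ in $G_*$. Since $10N\Lambda^2 + 4\Lambda^3 \le N^2/4$, we can
assign different squares $\sq(a)$ to the ordinary arcs $a$ in such a way
that $\sq(a)$ lies in $G_1$ if $a$ is in $G_0$, and lies in $G_0$
otherwise. Choose two links whose four ends form $\sq(a)$, and call $a$ the
\emph{companion} of these links. A link has at most one companion, and it
lies in a different part of the network.

By a \emph{path} we now mean a directed path $\pi$ from $\src$ to $\snk$.
Let $\lambda(\pi)$ be the sum of its labels. Let $E(\pi)$ be the set of its
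arcs, together with the companion of its link if there is one. The set
$E(\pi)$ determines $\pi$.

A path is \emph{proper} if it uses exactly one tester. In this case
$\lambda(\pi)$ is the label in $L(p,r)$ of the route by which $\pi$ leaves
the tester. Any other path uses either two bypasses, when
$\lambda(\pi) = -\Lambda$, or two testers, when $\lambda(\pi) > \Lambda$.

\subsection{\sc The weights}
We extend functions on arcs or balls to sets by summation.

\begin{lemma}\label{lemma:paths}
One can compute in polynomial time positive integers $h^*$ and $h(a)$ for
$a \in A$, bounded by a polynomial in $|A|$, such that a set
$E \subseteq A$ has $h(E) = h^*$ if and only if $E=E(\pi)$ for some path
$\pi$.
\end{lemma}

\begin{proof}
Give $\src$, the terminals in $U_i^-$, the terminals in $U_i^+$ and $\snk$
the \emph{heights} $0$, $6$, $66$ and $72$, respectively. Space the heights
equally along each tester and bypass. Then an ordinary arc rises by $1$,
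$3$ or $12$, and a link rises by $60$.

Give each vertex $v$ a positive integer \emph{tag} $\tau(v)$, in such a way
that there is no relation $\sum_v n_v\tau(v)=0$ with integer coefficients
satisfying $0 < \sum_v |n_v| \le 148$. The tags can be chosen greedily,
since $j$ earlier tags exclude at most $148(2j+1)^{147}$ values. Let
$\tau_{\max}$ be the largest tag, let $\Theta = (2|A|+2)\tau_{\max}$, and
put
\[ \psi(v) = \Theta \cdot \mathrm{height}(v) + \tau(v). \]
For an arc $a$ from $u$ to $v$, put $\partial(a) = \psi(v)-\psi(u)$. Define
$h(a) = \partial(a) - \partial(a')$ if $a$ is a link with companion $a'$,
and $h(a) = \partial(a)$ otherwise. Let $h^* = \psi(\snk)-\psi(\src)$. By
telescoping, $h(E(\pi)) = h^*$ for every path $\pi$.

The heights contribute to $h(a)$ a multiple of $\Theta$ that is at least
$\Theta$, and at least $48\Theta$ if $a$ is a link. The tags contribute at
most $2\tau_{\max}$ in absolute value. In particular $h(a)>0$.

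Now suppose that $h(E)=h^*$. By the choice of $\Theta$, the contributions
of the heights to the two sides are equal, and so are those of the tags.
Hence $|E| \le 72$ and $E$ contains at most one link. Put
\[ z(a) = [a \in E] - [a \text{ is the companion of a link in } E]. \]
The equation for the tags states that
\[ \sum_{a = uv} z(a)\bigl(\tau(v)-\tau(u)\bigr) = \tau(\snk)-\tau(\src), \]
where the sum is over all arcs. The absolute values of its coefficients add
up to at most $2 \cdot 73+2 = 148$, so the coefficient of every tag
cancels. This says that $z$ is a flow of value $1$ from $\src$ to $\snk$.

The flow is negative on at most one arc, which is ordinary. But it takes
the same value on both arcs of any route, so it is nowhere negative. A
non-negative integral flow of value $1$ in an acyclic network is the
indicator function of a path $\pi$. Therefore $E=E(\pi)$.
\end{proof}

Put $\mu(a) = \lambda(a)-\lambda(a')$ if $a$ is a link with companion $a'$,
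and $\mu(a)=\lambda(a)$ otherwise. Then $|\mu(a)| \le 2\Lambda$ and
$\mu(E(\pi)) = \lambda(\pi)$. Let $\Omega = (2|A|+2)\Lambda$ and
$\theta = \Omega h^*$. We identify each arc $a$ with a ball of weight
\[ w(a) = \Omega h(a) - \mu(a) > 0. \]
The two twins of a tester have the same total weight.

Let $W$ be the total weight of the arcs and the small balls, and give $o$
the weight $W-2\theta+1$. This is positive, because three testers in $G_*$
supply three disjoint paths, each of weight at least
$\theta-\Lambda \ge 2\theta/3$. Let $M$ be the resulting position. Its
total weight is odd and bounded by a polynomial in $m$, and it can be
computed from $\Phi$ in polynomial time.

We write a vector $x$ as a pair $(E,S)$, where $E$ is the set of arcs that
are on and $S$ is the set of small balls that are on. By the choice of the
weight of $o$, we have $f(E,S)=1$ if and only if $w(E)+w(S) \ge \theta$,
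that is,
\[ \Omega\bigl(h(E)-h^*\bigr) - \mu(E) + w(S) \ge 0. \]
Here $0 \le w(S) \le \Lambda$ and $|w(S)-\mu(E)| < \Omega$. By
Lemma~\ref{lemma:paths} and the values of $\lambda(\pi)$ found above, we
obtain
\begin{equation}\label{eq:f}
\begin{aligned}
&f(E(\pi),S) = [w(S) \ge \lambda(\pi)] \ \text{ if $\pi$ is a proper path;}\\
&f(E,S) \text{ is independent of $S$ for all other sets $E$.}
\end{aligned}
\end{equation}

\subsection{\sc Small questions}
A question is \emph{small} if it involves no arc. Suppose that only small
questions have been asked. Then $Q = \F_2^A \times Q_0$, where $Q_0$ is the
affine space of the sets $S$ consistent with the answers.

Let $d_1,\ldots,d_k$ be the weights of the components of small balls that
have not been joined to $o$, so $\dim Q_0 = k$. We regard these weights as
a position in the Divisor Game. Joining two such components replaces their
weights with the sum or the difference, and joining one of them to $o$
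discards its weight. So small questions are exactly the moves of the
Divisor Game. Put
\[ \nu(p,r) = \sum_{S \in Q_0} \sum_{\lambda \in L(p,r)}
[w(S) \ge \lambda] \in \F_2, \]
and write $\nu(T) = \nu(p,r)$ if $T$ is a tester of type $(p,r)$.

\begin{lemma}\label{lemma:nu}
Suppose that $k \ge 1$, and let $p$ be a guard or a goal. Then
$\nu(p,r)=0$ for every $r$ if and only if $p$ divides one of
$d_1,\ldots,d_k$.
\end{lemma}

\begin{proof}
For $1 \le \lambda \le \Lambda$ we have
$[\lambda \in L(p,r)] = [\lambda \equiv r] + [\lambda-1 \equiv r]$, with
congruences modulo $p$. Hence the inner sum defining $\nu(p,r)$ telescopes
to $[w(S) \equiv r] + [0 \equiv r]$. Since $|Q_0|$ is even, $\nu(p,r)$ is
the parity of the number of $S \in Q_0$ with $w(S) \equiv r$. Therefore
\[ \sum_{r=0}^{p-1} \nu(p,r) Z^r = Z^{d_0}\prod_{j=1}^k (1+Z^{d_j})
\quad\text{in } \F_2[Z]/(Z^p-1), \]
where $d_0$ is the least value of $w(S)$ on $Q_0$. If $p$ divides some
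$d_j$ with $j \ge 1$ then the corresponding factor is zero. If not, the
product is non-zero when $Z$ is specialized to a primitive $p$th root of
unity in an extension of $\F_2$.
\end{proof}

\subsection{\sc Lower bound when $\Phi$ is false}\label{subsec:false}
For a tester $T$, let $y$ be the first arc of its first twin, and let $a_1$
and $a_2$ be the links having $y$ as companion. Define
$\ell_T = x_y + x_{a_1} + x_{a_2}$. On a set $E(\pi)$ this function takes
the value $[y \in \pi]$.

Suppose that only small questions have been asked and that
$\dim Q_0 \ge 2$. Let $b$ be any ball. By \eqref{eq:f}, if $E$ does not
come from a proper path then $f\ell_T x_b$ is an affine function of $S$,
and so sums to zero over $Q_0$. Hence
\begin{equation}\label{eq:sum}
\sum_Q f\ell_T x_b = \sum_{\pi} \sum_{S \in Q_0}
[w(S) \ge \lambda(\pi)]\; x_b(E(\pi),S),
\end{equation}
where $\pi$ runs over the proper paths through the first twin of $T$.

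The next lemma shows that the Interrogator cannot afford to ask about any
arc until he has made a multiple of a goal.

\begin{lemma}\label{lemma:locked}
Suppose that only small questions have been asked, that $k \ge 2$, and that
no goal divides any of $d_1,\ldots,d_k$. Then the position is not final.
Moreover, if the next question involves an arc, the Spy Master can answer
it so that the new space $Q'$ satisfies $\sum_{Q'} f\ell = 1$ for some
affine function $\ell$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:nu}, at each terminal $u$ there is a tester $T_u$ with
$\nu(T_u)=1$. Define the \emph{signature} of a ball $b$ to be the set of
terminals
\[ \sigma(b) = \Bigl\{ u : \sum_Q f\ell_{T_u} x_b = 1 \Bigr\}. \]
We compute it from \eqref{eq:sum}. A proper path through the first twin of
$T_u$ is determined by two independent choices. One is its label, in the
set $L(p,r)$ belonging to $T_u$. The other is one of the $N$ terminals $v$
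opposite to $u$; the path then uses the link between $u$ and $v$, and the
bypass at $v$.

If $b$ is a small ball or $o$, the summand in \eqref{eq:sum} does not
depend on $v$. Since $N$ is even, $\sigma(b) = \varnothing$.

If $b$ is a link then $x_b = [b \in \pi]$. If $u$ is an end of $b$ then
exactly one $v$ contributes, and the sum is $\nu(T_u)=1$. Otherwise the sum
is zero. So $\sigma(b)$ consists of the two ends of $b$.

If $b$ is ordinary then $x_b = [b \in \pi] + [a_1 \in \pi] + [a_2 \in \pi]$,
where $a_1$ and $a_2$ are the links having $b$ as companion. By the
previous case the last two terms contribute the set $\sq(b)$. Consider the
first term.
\begin{itemize}
\item If $b$ lies in $T_u$, it does not depend on $v$, and contributes $0$.
\item If $b$ lies on the bypass at a terminal opposite to $u$, it
contributes $\nu(T_u)=1$.
\item In all other cases $b$ is on none of the paths.
\end{itemize}
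So $\sigma(b)$ is either $\sq(b)$, or the union of $\sq(b)$ with one whole
side of the part containing $b$. Since $\sq(b)$ lies in a different part,
there is exactly one $i$ such that $\sigma(b)$ meets both sides of $G_i$,
and $\sq(b)$ is the set of terminals of $G_i$ in $\sigma(b)$.

It follows that the signatures of the arcs are non-empty and pairwise
different. If the position were final then $f\ell_{T_u}x_b$ would have
degree at most $3$ on $Q$, and since $\dim Q > 3$, every signature would be
empty. So the position is not final.

Finally, consider a question between an arc $a$ and any other ball $b$.
Some terminal $u$ lies in exactly one of $\sigma(a)$ and $\sigma(b)$. The
Spy Master answers so that $x_a+x_b=1$. Then
\[ \sum_{Q'} f\ell_{T_u} = \sum_Q f\ell_{T_u}\cdot(x_a+x_b) = 1. \qedhere \]
\end{proof}

\begin{proposition}\label{prop:false}
If $\Phi$ is false then, starting from $M$, the Interrogator can be sure
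neither of finding a knight with four or more components left, nor of
identifying $o$ with three or more components left.
\end{proposition}

\begin{proof}
The Spy Master answers small questions by the strategy in
Proposition~\ref{prop:divisor}(ii). As long as all questions are small and
all positions in the Divisor Game are safe, Lemma~\ref{lemma:locked}
applies, and so no identity is known. The Interrogator must therefore
eventually ask about an arc, or ask a small question that leads to an
unsafe position. Consider the first time that either happens.

In the first case, Lemma~\ref{lemma:locked} and
Lemma~\ref{lemma:obstruction}(ii) give the result. In the second case at
least two numbers remain, and some guard divides none of them. By
Lemma~\ref{lemma:nu}, some tester $T$ in $G_*$ has $\nu(T)=1$. Taking $b=o$
in \eqref{eq:sum} gives $\sum_Q f\ell_T = \nu(T) = 1$, and again
Lemma~\ref{lemma:obstruction}(ii) applies.
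\end{proof}

\subsection{\sc Upper bound when $\Phi$ is true}\label{subsec:true}
To \emph{inspect} an arc is to compare it with $o$, and so learn whether it
is on. A proper path $\pi$ is \emph{live} if the set $E(\pi)$ is consistent
with all answers so far. In outline, the Interrogator wins the Divisor
Game, isolates one tester, joins its twins into a component of weight zero,
and finishes with a Parity Knight Hunt.

\begin{strategy}[\bf Network Knight Hunt]
If at any time after Phase~1 no proper path is live, go at once to Phase~4.

\medskip
\noindent\emph{Phase 1.} Use Proposition~\ref{prop:divisor}(i) to reach, by
small questions, a safe position in the Divisor Game with at least three
numbers, one of them divisible by a goal $g_i$. Let $j=1-i$. [By
Lemma~\ref{lemma:nu}, $\nu(T)=0$ for every tester $T$ in $G_*$ or $G_i$.
The space $Q_0$ does not change until the Parity Knight Hunt.]

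\medskip
\noindent\emph{Phase 2.} Inspect all the links of $G_i$. [If a proper path
is still live, at most one of them is on.]

\begin{itemize}
\item[(i)] If the link $uv$ is on, inspect the switches of all testers at
$u$ and $v$. [A live path uses $uv$, whose companion is not in $G_i$. So if
a proper path is still live, exactly one of these switches is on.] Let $T$
be the tester whose switch is on. [The live paths are those that use $T$,
the link $uv$, and the bypass at the other end of this link.]

\smallskip
\item[(ii)] If all links of $G_i$ are off, inspect the switches of all
testers in $G_j$. [Live paths now lie in $G_j$ or $G_*$, and no arc of
$G_j$ is a companion for any of them. So if a proper path is still live, at
most one of these switches is on.] If one is on, let $T$ be its tester.
[The live paths are all the proper paths through $T$.]

\smallskip
\item[(iii)] If the switches in $G_j$ are also all off, inspect the
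switches in $G_*$. [Live paths now lie in $G_*$, and have no link. So if
one is still live, exactly one of these switches is on.] Let $T$ be the
tester whose switch is on. [The live paths are all the paths through $T$.]
\end{itemize}

\medskip
\noindent\emph{Phase 3.} Compare the two arcs of the first twin of $T$,
then the two arcs of the second twin, and then one arc from each twin. [None
of these four arcs has been inspected, and none is a companion for a live
path. So if a proper path is still live, the answers show that one twin is
on and the other is off. The four arcs then form a component of weight
zero.] Set this component aside, and perform a Parity Knight Hunt on the
remaining components. Then stop.

\medskip
\noindent\emph{Phase 4.} Join every component containing an arc to the
component of $o$, if it is not already joined to it. Then stop.
\end{strategy}

\begin{proposition}\label{prop:true}
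If $\Phi$ is true then $V_1(M) \ge 4$.
\end{proposition}

\begin{proof}
The Interrogator performs a Network Knight Hunt. Suppose that it ends in
Phase~4. Then $E$ is known and does not come from a proper path. By
\eqref{eq:f}, $f$ is constant on $Q$, so the position is final. The
component of $o$ and at least three components of small balls remain.

Suppose instead that he reaches the Parity Knight Hunt in Phase~3. Removing
the component of weight zero does not affect which type is in the majority.
So the space of consistent vectors for the remaining components may be
identified with the subspace $Q'$ of $Q$ on which the first twin of $T$ is
on, and their majority function is the restriction of $f$.

Let $T$ have type $(p,r)$. For each $\lambda \in L(p,r)$ there are exactly
$\kappa$ live paths with label $\lambda$ through the first twin, where
$\kappa = N$ in case (ii), and $\kappa=1$ in cases (i) and (iii). By
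\eqref{eq:f}, any other consistent set $E$ contributes $0$ or $|Q_0|$ to
the sum of $f$ over $Q'$. Therefore
\[ \sum_{Q'} f = \kappa\,\nu(T). \]
This is zero in case (ii) because $N$ is even, and in the other cases
because $\nu(T)=0$. By Lemma~\ref{lemma:hunt}, the Parity Knight Hunt ends
in a final position with at least three components. The component of weight
zero is a fourth.
\end{proof}

By Propositions~\ref{prop:false} and~\ref{prop:true}, we have
$V_1(M) \ge 4$ if and only if $\Phi$ is true. Since $M$ can be written in
unary in polynomial time, Theorem~\ref{thm:main} follows.

\section{Proof of Theorem~\ref{thm:other}}\label{sec:other}

For each task one can tell from the weights and parts of the components, in
polynomial time, whether it has been completed. A question within a
component gives no information. So all four problems are in \PSPACE.

Let $M$ be the position constructed from $\Phi$ in \S\ref{sec:main}. Realize
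each weight $w$ by a tree whose parts have sizes $w+1$ and $1$. The room
then has an odd number of people, bounded by a polynomial in $m$, and every
component contains both a knight and a spy. Hence each of the tasks (i),
(ii) and (iv) is completed exactly when the position is final. It follows
that $|M|-4$ further questions suffice for any one of them if and only if
$\Phi$ is true.

For (iii), nominate a person in the larger part of $o$. If $\Phi$ is true
then a knight can be found in $|M|-4$ questions, and one more identifies
the nominee. If $\Phi$ is false then $|M|-3$ questions do not suffice, by
Proposition~\ref{prop:false}. \qed

\section{Proof of Theorem~\ref{thm:conj}}\label{sec:conj}

Put $s=k-1$ and $t=s-a$, so that the position is $M = \{2^a,1^{2t+1}\}$.
The inequality $V_1(M) \ge B(s)+1$ was noted in \cite[\S 8.2]{Wildon}. To
see it, realize the weights by components of one or two people, and join
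components of equal non-zero weight for as long as possible. The non-zero
weights are then different powers of two, so the position is final. The
sizes of all the components are powers of two adding up to $2s+1$, so there
are at least $B(2s+1) = B(s)+1$ of them.

For the opposite inequality we use the granularity bound of \cite{CP}, in
the following form. For a set $J$ of balls, define the integer
\[ F(J) = \sum_{y} \sgn\Bigl(\sum_b w(b)y_b\Bigr) \prod_{b \in J} y_b, \]
where $y$ runs over all assignments of signs $\pm 1$ to the balls.

\begin{lemma}\label{lemma:gran}
If $V_1(M) \ge c$ then $2^c$ divides $F(J)$ for every $J$.
\end{lemma}

\begin{proof}
An optimal strategy partitions the assignments according to the answers
they produce. A class with $c' \ge c$ components is parametrized by $c'$
independent signs. On this class the function $\sgn$ equals $y_b$ for a
ball $b$ known to be in the majority. So the summand is, up to sign, a
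product of some of the $c'$ parameters, and the class contributes $0$ or
$\pm 2^{c'}$.
\end{proof}

It is therefore enough to find a set $J$ such that $F(J)$ has $2$-adic
valuation $B(s)+1$. Recall that, for even $j$, the valuation of
$\binom{j}{j/2}$ is $B(j)$.

Suppose that $J$ contains a ball $z$ of weight $1$. The signed sum of the
other weights is even. Summing over $y_z$ first therefore shows that
$F(J)/2$ is the constant term of
\[ \prod_{b \ne z} \bigl(Z^{w(b)} \pm Z^{-w(b)}\bigr), \]
where the minus sign is taken for $b \in J$. Put $Y=Z^2+Z^{-2}$. If
$J=\{z\}$, the product is $Y^a(Y+2)^t$. If $a,t \ge 1$ and $J$ consists of
$z$, a second ball of weight~$1$, and a ball of weight $2$, the product is
$Y^{a-1}(Y-2)(Y+2)^t$.

Each of these has the form $\sum_{j=0}^s 2^j p_j Y^{s-j}$, where the $p_j$
are integers and $p_0=1$. We have $p_1=t$ for the first choice of $J$, and
$p_1=t-1$ for the second. Hence
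\[ F(J)/2 = \sum_{j} 2^j p_j \binom{s-j}{(s-j)/2}, \]
where the sum is over those $j$ with the same parity as $s$. If $j \ge 2$,
the $j$th term has valuation at least
\[ j+B(s-j) \ge j+B(s)-B(j) > B(s). \]

If $s$ is even, the term $j=0$ has valuation $B(s)$, so we take $J=\{z\}$.

If $s$ is odd, the term $j=1$ has valuation $1+B(s-1)=B(s)$ provided that
$p_1$ is odd. When $t$ is odd we make the first choice of $J$. When $t$ is
even and positive, $a$ is odd, and we make the second choice.

There remains the case where $s$ is odd and $t=0$. Here the ball of weight
$1$ never affects the majority. If $J$ consists of one ball of weight $2$
then $F(J) = 4\binom{s-1}{(s-1)/2}$, which has valuation
$2+B(s-1) = B(s)+1$. \qed

\section{Further results and open problems}\label{sec:further}

\subsection{Running times}
In a room of $n$ people, a position is a partition of an integer at most
$n$, together with at most $n$ zeros. So there are only
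$\exp(O(\sqrt{n}))$ positions, and a search of the game tree that stores
their values takes time $\exp(O(\sqrt{n}))$. Part~(i) of the next corollary
shows that, under a standard assumption, one can at most improve the power
of $n$ in the exponent. The Exponential Time Hypothesis
\cite{ImpagliazzoPaturi} implies that no algorithm decides $3$-SAT with $j$
variables in time $2^{o(j)}$.

\begin{corollary}\label{cor:time}
Let $e=1$.
\begin{itemize}
\item[(i)] If the Exponential Time Hypothesis holds then, for some
$\epsilon>0$, no algorithm computes the values of positions in rooms of $n$
people in time $O(\exp(n^\epsilon))$.
\item[(ii)] Unless $\textup{NP}=\PSPACE$, no algorithm running in time
polynomial in $n$ finds an optimal question in every position that is not
final.
\end{itemize}
\end{corollary}

\begin{proof}
Our reduction takes a $3$-SAT formula with $j$ variables, in polynomial
time, to a room of at most $j^C$ people, for a constant $C$ and all large
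$j$. Part~(i) follows on taking $\epsilon<1/C$.

If there were an algorithm as in (ii), then $V_1(M) \le 3$ would be
certified by a sequence of answers that leaves the algorithm with at most
three components. The complement of a \PSPACE-complete problem would then
be in NP.
\end{proof}

The power of $n$ given by our proof is very small.

\begin{problem}
Can $V_1(M)$ be computed in time $\exp(o(\sqrt{n}))$?
\end{problem}

\subsection{Restricted weights}
Theorem~\ref{thm:conj} solves a family of positions with two different
weights, while our hard positions have many different weights and depend on
divisibility by odd primes.

\begin{problem}
Can $V_1(M)$ be computed in polynomial time when the weights in $M$ are
bounded by a constant, or when they are all powers of two?
\end{problem}

\subsection{Unconstrained spies}
In \cite{Aigner} and \cite{Wildon} spies are also allowed to answer as they
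please. Such spies may choose always to lie, so lower bounds on numbers of
questions carry over to this setting. The Network Knight Hunt does not
carry over, since it relies on each answer comparing two types exactly.

\begin{problem}
Is it \PSPACE-complete to decide how many further questions are needed to
find a knight, starting from a given question graph, when spies are
unconstrained?
\end{problem}

\end{document}
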